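# Milnor invariants as free cumulants: a short proof of the Kotorii–Yasuhara formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotorii and Yasuhara expressed the Milnor invariants of length $2k+2$ in terms of HOMFLYPT polynomials and a correction term, for links whose Milnor invariants of length at most $k$ vanish. We prove their theorem by a skein induction, with no clasper calculus and no finite type invariants. The main observation is that the free cumulants of the lowest HOMFLYPT coefficient obey the same crossing-change rule as Milnor invariants. The argument also gives a formula valid for all links, and a closed form for the correction term.

## 1. Introduction

### Notation

Let $L\subset S^3$ be an ordered oriented link and $I$ a sequence of $n$ distinct indices. Components not named in $I$ play no role, so we assume that $L=L_1\cup\dots\cup L_n$ and $I=12\dots n$. Subsets of $[n]=\{1,\dots,n\}$ are identified with increasing sequences. All sequences in this paper are without repetition.

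Choose meridians $m_j$, and write each longitude as a word in them modulo a sufficiently deep term of the lower central series. Substitute $m_j=1+X_j$, where the $X_j$ do not commute. The coefficient of $X_{j_1}\cdots X_{j_{r-1}}$ in the $j_r$-th longitude is denoted $\mu(j_1\dots j_r)$. Let $\Delta(J)$ be the gcd of the $\mu(J')$, where $J'$ is obtained from $J$ by deleting at least one index and permuting cyclically. Milnor [Mi] showed that $\Delta(J)$ and $\bar\mu(J)=\mu(J)\bmod\Delta(J)$ do not depend on the choices.

We write $\Delta=\Delta(I)$. Two rational numbers are congruent modulo $\Delta$ if their difference lies in $\Delta\mathbb Z$. Loops are composed from left to right. The opposite convention multiplies $\bar\mu(J)$ by $(-1)^{|J|}$, which does not affect Theorem 1.

The HOMFLYPT polynomial satisfies $t^{-1}P(L_+)-tP(L_-)=zP(L_0)$ and equals $1$ on the unknot. For a knot $K$, let $P_0(K)$ be its coefficient of $z^0$. It lies in $\mathbb Z[t^{\pm2}]$, equals $1$ at $t=1$, and is multiplicative under connected sum [LM].

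A *fusion disk* is an embedded oriented $2n$-gon $D$ meeting $L$ exactly in alternate edges $p_1,\dots,p_n$. These occur in this order along $\partial D$, and $p_j\subset L_j$ with the opposite orientation. For $J\subset[n]$, the knot $L_J$ is obtained from $\partial D$ by replacing $p_j$ with the rest of $L_j$, for each $j\in J$. Put

$$u=t^2-1,\qquad Q(L)=\prod_{J\subset[n]}P_0(L_J)^{(-1)^{n-|J|}}\ \in\ 1+u\,\mathbb Z[[u]].$$

### The theorem

Let $n=2k+2$ with $k\ge1$, and set

$$\Lambda(f)=-\frac{1}{(2k+1)!\,2^{2k+1}}\,\frac{d^{2k+1}}{dt^{2k+1}}\log f\,\Big|_{t=1}.$$

Let $\mathcal S$ be the set of pairs $(M,M')$ of complementary $(k+1)$-subsets of $[n]$ such that $1\in M$ and neither set is an interval.

The correction term is defined from $n$-string links $V_M^{+1}$ and $V_M^{-1}$. They are obtained by tying Milnor's Brunnian link into the strings indexed by $M$, in front of the other strings [KY, §2.4]. We use only the following basic features of this construction, and the proof applies to any string links that have them.

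- **(V1)** Deleting any string indexed by $M$ leaves a trivial string link.
- **(V2)** The other strings are straight and pass behind those indexed by $M$.
- **(V3)** $|\mu(M)|=1$.

Let $V_M^x$ be the product of $|x|$ copies of $V_M^{\operatorname{sgn}x}$. The closure of a string link has a standard fusion disk in the bottom of the cylinder [KY, §2.1]. For this disk, $L_J$ depends only on the sub-string link indexed by $J$, and is unknotted if that sub-string link is trivial. The knot $L_{[n]}$ is called the *closure knot*. Let $K_M^x$ and $K_{M,M'}^{x,y}$ be the closure knots of $V_M^x$ and $V_M^xV_{M'}^y$.

**Theorem 1** (Kotorii–Yasuhara [KY, Theorem 1.1]). *Let $n=2k+2$, and suppose that the Milnor link-homotopy invariants of $L$ of length at most $k$ vanish. Then, for every fusion disk,*

$$\bar\mu(I)\equiv\sum_{J\subset[n]}(-1)^{|J|}\Lambda\big(P_0(L_J)\big)-\delta_L(I)\pmod\Delta,$$

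*where*

$$\delta_L(I)=\sum_{(M,M')\in\mathcal S}\Lambda\left(\frac{P_0\big(K_{M,M'}^{\bar\mu(M),\bar\mu(M')}\big)}{P_0\big(K_M^{\bar\mu(M)}\big)\,P_0\big(K_{M'}^{\bar\mu(M')}\big)}\right).$$

Since $n$ is even, the sum over $J$ equals $\Lambda(Q(L))$.

### Previous work

Polyak [P1] found a formula of this kind for $n=3$. Meilhan and Yasuhara [MY] proved one for $3\le n\le 2k+1$, with no correction term, and showed that it fails for $n=4$, $k=1$. Kotorii [Ko] later gave a version for string links whose invariants of length at most $n-2$ vanish.

To my knowledge, the only proof of Theorem 1 is the original one. It uses a link-homotopy normal form for string links, Habiro's clasper calculus [H] and its refinement to parallel trees, the finite type property of the derivatives of $P_0$, and computations of $P_0$ under planar and non-planar tree surgeries. It then tracks weighted trees through leaf slides and crossing changes, in all the knots $L_J$ at once.

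### What is new

The proof below uses none of these tools. Besides the facts already recalled, it needs the two-component Lickorish–Millett formula and the theorem of Stallings that underlies the definition of Milnor invariants of tangles. We deduce Theorem 1 from two new statements. Under the hypotheses of Theorem 1, the invariants of length $k+1$ are integers, and we put

$$A(L)=\sum_{(M,M')\in\mathcal S}\bar\mu(M)\,\bar\mu(M').$$

**Theorem 2.**

(a) *For every link with $n\ge3$ components and every fusion disk,*
$$Q(L)\equiv 1-\bar\mu(I)\,u^{n-1}\pmod{(\Delta,\ u^n)}.$$

(b) *Under the hypotheses of Theorem 1, $Q(L)=1-A(L)\,u^{2k}+O(u^{2k+1})$.*

**Proposition 3.** *Under the hypotheses of Theorem 1, $\delta_L(I)\equiv\frac k2A(L)\pmod\Delta$.*

Part (a) has no vanishing hypothesis and no correction term. The correction term in Theorem 1 arises from expanding in $t-1$ instead of $t^2-1$.

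Free cumulants are due to Speicher [Sp]. Their use here was suggested by the familiar link between planar limits and free probability. The Magnus computation in §3 adapts Polyak's skein relation for Milnor invariants [P2]. The covering argument in §4 is the usual inclusion–exclusion of cluster expansions [KP]. Everything we need from these three sources is proved below.

## 2. Cumulants

A *fusion diagram* $T=(T_1,\dots,T_n)$ is a diagram of $n\ge1$ oriented arcs in a disk. The arc $T_j$ runs from $s_j$ to $e_j$, and the points $s_1,e_1,\dots,s_n,e_n$ occur in this cyclic order on the boundary. Let $T_J$ consist of the arcs indexed by $J$. Let $K(T)$ be the knot diagram obtained by joining each $e_j$ to $s_{j+1}$ along the boundary, with indices taken modulo $n$.

A link with a fusion disk $D$ gives such a diagram. Thicken $D$ to a ball with equator $\partial D$ that meets $L$ only in the $p_j$. Then project the complementary ball to its equatorial disk. We obtain $L_J=K(T_J)$ for $J\ne\emptyset$. The link $L$ is recovered by closing each $T_j$ with the boundary arc between $s_j$ and $e_j$.

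Write $\operatorname{wr}$ for the writhe, and define

$$\varphi(T)=t^{-\operatorname{wr}(T)}P_0(K(T)).$$

Suppose that $T^+$ and $T^-$ differ only in the sign of one crossing between $T_n$ and some $T_i$ with $i<n$. The oriented smoothing of this crossing produces an arc $\gamma'$ from $s_i$ to $e_n$ and an arc $\gamma''$ from $s_n$ to $e_i$. Then

$$T'=(T_1,\dots,T_{i-1},\gamma'),\qquad T''=(T_{i+1},\dots,T_{n-1},\gamma'')$$

are fusion diagrams. We index their arcs by $[1,i]$ and $[i+1,n]$ respectively.

The smoothing of $K(T^\pm)$ is a link with components $K(T')$ and $K(T'')$. For a link $K'\cup K''$ with linking number $l$, the coefficient of $z^{-1}$ in $P$ is $t^{2l}(t^{-1}-t)P_0(K')P_0(K'')$ [LM, Proposition 22]. Since $\operatorname{wr}(T^\pm)=\operatorname{wr}(T')+\operatorname{wr}(T'')+2l\pm1$, the skein relation becomes

$$\varphi(T^+)-\varphi(T^-)=(t^{-1}-t)\,\varphi(T')\,\varphi(T'').\tag{1}$$

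A partition of an ordered set is *non-crossing* if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. Let $NC(J)$ be the set of non-crossing partitions of $J$. Define the *cumulant* $\kappa(T)\in\mathbb Z[t^{\pm1}]$ recursively by

$$\varphi(T)=\sum_{\pi\in NC([n])}\ \prod_{B\in\pi}\kappa(T_B).\tag{2}$$

Say that $T_n$ is *on top* if it passes over the other arcs at all its crossings with them.

**Lemma 4.**

(a) *If $n\ge2$ and $T_n$ is on top, then $\kappa(T)=0$.*

(b) $\kappa(T^+)-\kappa(T^-)=(t^{-1}-t)\,\kappa(T')\,\kappa(T'')$.

*Proof.* Both parts are proved by induction on $n$.

(a) The knot $K(T)$ is the connected sum of $K(T_{[n-1]})$ and $K(T_n)$. The signs of the crossings between $T_n$ and the other arcs add up to $2\sum_{j<n}\operatorname{lk}(L_j,L_n)=0$. Hence $\varphi(T)=\varphi(T_{[n-1]})\,\kappa(T_n)$. This is the sum of the terms of (2) in which $\{n\}$ is a block, so the remaining terms add up to zero. Each of them other than $\kappa(T)$ vanishes, by induction applied to the block containing $n$.

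(b) Expand both sides of (1) using (2). On the left, only partitions in which $i$ and $n$ lie in the same block $C$ contribute. No other block of such a partition meets both $[1,i]$ and $[i+1,n]$. Cutting $C$ into $C'=C\cap[1,i]$ and $C''=C\cap[i+1,n]$ gives a bijection from these partitions onto $NC([1,i])\times NC([i+1,n])$. Its inverse merges the blocks of $i$ and $n$. So (1) says that

$$\sum_{\pi}\Big(\kappa(T^+_C)-\kappa(T^-_C)-(t^{-1}-t)\,\kappa(T'_{C'})\,\kappa(T''_{C''})\Big)\prod_{B\in\pi,\ B\ne C}\kappa(T_B)=0,$$

where $\pi$ runs over these partitions. Smoothing the crossing in $T_C^\pm$ gives exactly $T'_{C'}$ and $T''_{C''}$. By induction, the bracket vanishes when $C\ne[n]$. Hence it also vanishes when $C=[n]$. ∎

## 3. The leading coefficient is a Milnor invariant

**Lemma 5.** *For a fusion diagram with $n$ arcs, $\kappa(T)=c(T)\,u^{n-1}+O(u^n)$ near $t=1$, where $c(T)$ is an integer. If $n\ge2$, then $c(T)\equiv-\bar\mu(12\dots n)\pmod{\Delta(12\dots n)}$.*

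*Proof.* We can put $T_n$ on top by changing crossings between $T_n$ and the other arcs. Since $t^{-1}-t=-u+O(u^2)$, Lemma 4 gives the first assertion by induction on $n$. It also gives the rules

$$\begin{gathered}c(T)=1\ \text{ if }n=1,\qquad c(T)=0\ \text{ if }n\ge2\text{ and }T_n\text{ is on top},\\ c(T^+)-c(T^-)=-c(T')\,c(T'').\end{gathered}\tag{3}$$

We now find a Magnus coefficient that obeys the same rules.

Let $G$ be the fundamental group of the complement of the tangle, based above the diagram. Let $m_j$ be the Wirtinger generator at the start of $T_j$. The *word* of a path in the diagram is the product of the Wirtinger generators it passes under, each raised to the sign of the crossing. If an initial segment of $T_j$ has word $w$, then the generator at its end is $w^{-1}m_jw$. The word $\ell_j$ of the whole arc $T_j$ gives a longitude of $L_j$. Its framing does not affect coefficients with distinct indices.

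The group $H_1(G)$ is free abelian on the $m_j$, and $H_2(G)=0$. By Stallings' theorem [St], the map from the free group on the $m_j$ to $G$ is therefore an isomorphism on all lower central quotients. So there is a unique homomorphism $E$ from $G$ to the power series with constant term $1$ such that $E(m_j)=1+X_j$. Deleting $T_j$ amounts to setting $X_j=0$. We may take the integers $\mu(J)$ to be the coefficients of the $E(\ell_j)$.

Let $\nu(T)$ be the coefficient of $X_1\cdots X_{n-1}$ in $E(\ell_n)^{-1}$.

**Claim.** *Suppose that*

$$\mu(i+1,\dots,j,\,i)\equiv0\pmod d\qquad\text{for all }1\le i<j\le n-1.\tag{4}$$

*Then $c(T)\equiv\nu(T)\pmod d$.*

Condition (4) concerns only $T_1,\dots,T_{n-1}$. It is unaffected by our crossing changes, and it passes to $T'$ and $T''$. The first two rules in (3) clearly hold for $\nu$. By induction on $n$, it remains to check the third rule modulo $d$.

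Set $X_n=0$, so that all words lie in the group of $T_{[n-1]}$. Let $\alpha,\beta$ be the words of $T_n$ before and after the crossing. Let $w,w'$ be those of $T_i$, so that $\ell_i=ww'$. With $g=w^{-1}m_iw$, the pair $(\ell_n^+,\ell_n^-)$ is either $(\alpha g\beta,\ \alpha\beta)$ or $(\alpha\beta,\ \alpha g^{-1}\beta)$. In both cases, modulo monomials containing $X_i$ more than once,

$$\begin{aligned}E(\ell_n^+)^{-1}-E(\ell_n^-)^{-1}&=-E(w\beta)^{-1}\,X_i\,E(w\alpha^{-1})\\&=-E(w\beta)^{-1}\,X_i\,E(\ell_i)\,E(\alpha w')^{-1}.\end{aligned}$$

Take the coefficient of $X_1\cdots X_{n-1}$.

To the left of $X_i$, only the arcs $T_1,\dots,T_{i-1}$ matter. There $w\beta$ is the word of $\gamma'$, so this side contributes $\nu(T')$.

To the right of $X_i$, only $T_{i+1},\dots,T_{n-1}$ matter, and there $\alpha w'$ is the word of $\gamma''$. By (4), only the constant term of $E(\ell_i)$ contributes modulo $d$. So this side contributes $\nu(T'')$ modulo $d$. This proves the Claim.

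Condition (4) holds for $d=\Delta(12\dots n)$ by definition. Finally, take the coefficient of $X_1\cdots X_{n-1}$ in $E(\ell_n)E(\ell_n)^{-1}=1$. Since $d$ divides $\mu(1,\dots,j,\,n)$ for $1\le j\le n-2$, this gives $\nu(T)+\mu(12\dots n)\equiv0\pmod d$. ∎

## 4. Proof of Theorem 2

Choose a fusion diagram $T$ for $L$, and add kinks so that each arc has writhe zero. Then $\operatorname{wr}(T_J)=2\sum_{i<j\text{ in }J}\operatorname{lk}(L_i,L_j)$ is even. Hence all $\varphi(T_J)$ and $\kappa(T_J)$ lie in $\mathbb Z[[u]]$. Each $\kappa(T_j)=P_0(L_j)$ has constant term $1$. Put

$$y_B=\frac{\kappa(T_B)}{\prod_{j\in B}\kappa(T_j)}\quad(|B|\ge2),\qquad Z_J=\sum_{\pi\in NC(J)}\ \prod_{B\in\pi,\ |B|\ge2}y_B,$$

with $Z_\emptyset=1$. Then $y_B\in\mathbb Z[[u]]$, and by Lemma 5,

$$y_B=c_B\,u^{|B|-1}+O(u^{|B|}),\qquad c_B\equiv-\bar\mu(B)\pmod{\Delta(B)}.\tag{5}$$

By (2),

$$P_0(L_J)=Z_J\,\prod_{j\in J}\kappa(T_j)\prod_{i<j\text{ in }J}t^{2\operatorname{lk}(L_i,L_j)}.$$

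Each factor other than $Z_J$ occurs exactly when $J$ contains a given set of one or two indices. Since $n\ge3$, these factors cancel in the alternating product, and

$$Q(L)=\prod_{J\subset[n]}Z_J^{(-1)^{n-|J|}}.$$

Expand this product as a power series in indeterminates $y_B$. It has integer coefficients and constant term $1$, and the monomial $y_{[n]}$ has coefficient $1$. If we fix $j$ and set $y_B=0$ for all $B\ni j$, then $Z_{J\cup\{j\}}=Z_J$ for all $J$, so the product becomes $1$. Therefore:

> In every nonconstant monomial $y_{B_1}\cdots y_{B_p}$ that occurs, the sets $B_1,\dots,B_p$ cover $[n]$. In particular, $\sum_a|B_a|\ge n$.

**(a)** If $B\ne[n]$, then $\Delta$ divides $\Delta(B)$ and $\mu(B)$, so $y_B\in(\Delta,u^{|B|})$ by (5). A covering monomial in these variables therefore lies in $(\Delta,u^n)$. A monomial containing $y_{[n]}$ and a further factor is divisible by $u^n$. Hence

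$$Q(L)\equiv1+y_{[n]}\equiv1-\bar\mu(I)\,u^{n-1}\pmod{(\Delta,u^n)}.$$

**(b)** The hypothesis gives $\Delta(B)=0$ for $|B|\le k+1$. Call $B$ *large* if $|B|\ge k+1$. By (5), the order of $y_B$ in $u$ is at least $|B|-1\ge k$ if $B$ is large, and at least $|B|$ otherwise.

A covering monomial with at most one large factor thus has order at least $n-1=2k+1$. One with two or more large factors also has order at least $2k+1$, unless it consists of exactly two factors, both of size $k+1$. In that case it is $y_My_{M'}$ with $M,M'$ complementary, and we may assume $1\in M$.

To find the coefficient of $y_My_{M'}$, set all other variables to zero. The product becomes

$$\frac{1+y_M+y_{M'}+\varepsilon\,y_My_{M'}}{(1+y_M)(1+y_{M'})},$$

where $\varepsilon=1$ if the partition $\{M,M'\}$ is non-crossing, and $\varepsilon=0$ otherwise. So the coefficient is $\varepsilon-1$. The partition is non-crossing exactly when $M'$ is an interval, that is, when $(M,M')\notin\mathcal S$. Since $y_My_{M'}=\bar\mu(M)\bar\mu(M')\,u^{2k}+O(u^{2k+1})$, part (b) follows. ∎

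## 5. Proof of Theorem 1

By Theorem 2,

$$Q(L)=1-A(L)\,u^{2k}-b\,u^{2k+1}+O(u^{2k+2}),\qquad b\equiv\bar\mu(I)\pmod\Delta.$$

Since $4k\ge2k+2$, we have $\log Q(L)=Q(L)-1+O(u^{2k+2})$. Put $s=t-1$, so that $u=2s+s^2$. The coefficient of $s^{2k+1}$ is $k\,2^{2k}$ in $u^{2k}$, and $2^{2k+1}$ in $u^{2k+1}$. Hence

$$\Lambda(Q(L))=b+\tfrac k2A(L)\equiv\bar\mu(I)+\tfrac k2A(L)\pmod\Delta.\tag{6}$$

Theorem 1 is therefore equivalent to Proposition 3. We prove the proposition by applying (6) to the links that define $\delta_L(I)$.

We need the standard additivity of Milnor invariants of string links (compare [Kr]). Their integers $\mu(J)$ are computed with the bottom meridians [HL].

**Lemma 6.** *Let $\sigma,\tau$ be string links and $r\ge2$. If $d$ divides $\mu_\sigma(J)$ whenever $|J|<r$, then $\mu_{\sigma\tau}(J)\equiv\mu_\sigma(J)+\mu_\tau(J)\pmod d$ whenever $|J|\le r$.*

*Proof.* The $j$-th longitude of $\sigma\tau$ is $\ell_j(\sigma)\,\ell_j(\tau)$, with each $m_i$ in the second factor replaced by $\ell_i(\sigma)^{-1}m_i\,\ell_i(\sigma)$. Work modulo $d$, and discard monomials that have degree at least $r$ or a repeated variable. At $X_i=0$, the expansion of $\ell_i(\sigma)$ is then $1$ plus terms of degree $r-1$. So the replacement fixes $X_i$. For the same reason, at $X_j=0$ the product expands to $E(\ell_j(\sigma))+E(\ell_j(\tau))-1$. ∎

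*Proof of Proposition 3.* Let $d$ be the number $\Delta$ for the link $L$. Fix $(M,M')\in\mathcal S$ and put $x=\bar\mu(M)$, $y=\bar\mu(M')$. Both are multiples of $d$. Let

$$V=V_M^x,\qquad V'=V_{M'}^y,\qquad W=VV',$$

and use the same letters for the closures with their standard fusion disks.

A proper subset $J\subset[n]$ omits an index of $M$ or of $M'$. By (V1), one of $V,V'$ restricts to the trivial string link on $J$, and $W$ has the same restriction as the other. So $P_0(W_J)=P_0(V_J)P_0(V'_J)$ for $J\ne[n]$. Therefore

$$\frac{P_0(K^{x,y}_{M,M'})}{P_0(K^x_M)\,P_0(K^y_{M'})}=\frac{Q(W)}{Q(V)\,Q(V')}.\tag{7}$$

By (V1), every sublink of $V$, $V'$ or $W$ with at most $k+1$ components is trivial, except possibly the one indexed by $M$ in $V$ and $W$, and the one indexed by $M'$ in $V'$ and $W$. So (6) applies to all three links. By Lemma 6 with modulus $0$, the invariants of these exceptional sublinks are multiples of $x$ and $y$ respectively. By (V3), they have $\mu(M)=\pm x$ and $\mu(M')=\pm y$. Hence

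$$A(V)=A(V')=0,\qquad A(W)=\pm xy.$$

The property that $d$ divides every $\mu(J)$ depends only on the closed link, by induction on $|J|$. By (V2), the closure of $V$ is the split union of its sublink indexed by $M$ and an unlink, so it has this property. So does $V'$, and then so does $W$, by Lemma 6. For each of the three links, (6) thus reads $\Lambda(Q)\equiv\frac k2A\pmod d$.

By (7), the term of $\delta_L(I)$ indexed by $(M,M')$ is congruent to $\pm\frac k2xy$ modulo $d$. The sign is irrelevant because $d$ divides $kxy$. Summing over $\mathcal S$ proves Proposition 3, and with it Theorem 1. ∎

## 6. Consequences

**Four components.** For $k=1$ the vanishing hypothesis is empty, and $A(L)=xy$ with $x=\operatorname{lk}(L_1,L_3)$ and $y=\operatorname{lk}(L_2,L_4)$. The difference

$$\tfrac12xy(x+y-1)-\tfrac12xy=y\tbinom x2+x\tbinom y2$$

is divisible by $\Delta$. Also $(\log P_0)'''(1)=P_0'''(1)$, since $P_0(1)=1$ and $P_0'(1)=0$. So (6) gives the second theorem of Kotorii and Yasuhara [KY, Theorem 1.2]:

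$$\bar\mu(1234)\equiv-\frac1{48}\sum_{J\subset[4]}(-1)^{|J|}P_0'''(L_J;1)-\frac12xy(x+y-1)\pmod\Delta.$$

**When the correction disappears.** The integer $A(L)$ is divisible by $\Delta^2$. By Proposition 3, $\delta_L(I)\equiv0\pmod\Delta$ whenever $k$ or $\Delta$ is even.

**Shorter sequences.** Suppose that the invariants of length at most $k$ vanish and $3\le n\le2k+1$. The count in §4(b) then gives $Q(L)=1+O(u^{n-1})$, and Theorem 2(a) yields

$$\bar\mu(I)\equiv\frac{(-1)^{n-1}}{(n-1)!\,2^{n-1}}\sum_{J\subset[n]}(-1)^{|J|}\big(\log P_0(L_J)\big)^{(n-1)}(1)\pmod\Delta.$$

This is [MY, Theorem 1.1], up to the sign convention for odd $n$. Our sign agrees with that in [Ko].

## References

[H] K. Habiro, Claspers and finite type invariants of links, *Geom. Topol.* 4 (2000), 1–83.

[HL] N. Habegger and X.-S. Lin, The classification of links up to link-homotopy, *J. Amer. Math. Soc.* 3 (1990), 389–419.

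[Ko] Y. Kotorii, A relation between Milnor's $\mu$-invariants and HOMFLYPT polynomials, arXiv:1503.08026.

[KP] R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, *Comm. Math. Phys.* 103 (1986), 491–498.

[Kr] V. Krushkal, Additivity properties of Milnor's $\bar\mu$-invariants, *J. Knot Theory Ramifications* 7 (1998), 625–637.

[KY] Y. Kotorii and A. Yasuhara, Milnor invariants of length $2k+2$ for links with vanishing Milnor invariants of length $\le k$, arXiv:1304.1870.

[LM] W. B. R. Lickorish and K. C. Millett, A polynomial invariant of oriented links, *Topology* 26 (1987), 107–141.

[Mi] J. Milnor, Isotopy of links, in *Algebraic Geometry and Topology*, Princeton Univ. Press, 1957, 280–306.

[MY] J.-B. Meilhan and A. Yasuhara, Milnor invariants and the HOMFLYPT polynomial, *Geom. Topol.* 16 (2012), 889–917.

[P1] M. Polyak, On Milnor's triple linking number, *C. R. Acad. Sci. Paris Sér. I* 325 (1997), 77–82.

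[P2] M. Polyak, Skein relations for Milnor's $\mu$-invariants, *Algebr. Geom. Topol.* 5 (2005), 1471–1479.

[Sp] R. Speicher, Multiplicative functions on the lattice of non-crossing partitions and free convolution, *Math. Ann.* 298 (1994), 611–628.

[St] J. Stallings, Homology and central series of groups, *J. Algebra* 2 (1965), 170–181.
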